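\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Which components of the space of quasifuchsian\\ projective structures bump?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hatC}{\widehat{\mathbb C}}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb C)}
\newcommand{\mln}{\mathcal{ML}_{\mathbb N}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\hol}{\mathit{hol}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\im}{\operatorname{Im}}
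\newcommand{\inte}{\operatorname{int}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
The projective structures with quasifuchsian holonomy on a closed surface form a space whose components are indexed by multicurves. Ito identified the components containing certain convergent sequences constructed by Dehn filling. We do this for every convergent sequence, with no hypothesis on its algebraic or geometric limit. It follows that the components are locally finite. It also follows that the closures of a family of components have a common point if and only if the family is finite and there is a pants decomposition each of whose curves has the same intersection number with all the multicurves of the family.
\end{abstract}

\section{Introduction}

Fix a closed oriented hyperbolic surface $S=\HH^2/G$. Write $P(S)$ for the space of marked complex projective structures on $S$, and $Q(S)$ for the open set of those whose holonomy lies in the quasifuchsian space $\QF$. The holonomy map $\hol$ is a local homeomorphism \cite{He}. By Goldman \cite{Go}, the components $\Q_\lambda$ of $Q(S)$ are indexed by the set $\mln$ of integrally weighted multicurves, including $0$. The component $\Q_0$ consists of the structures with injective developing map, $\Q_\lambda=\Gr_\lambda(\Q_0)$ is obtained from it by grafting, and $\hol$ maps each $\Q_\lambda$ bijectively onto $\QF$. A family of components \emph{bumps} if their closures have a common point. This paper determines which families bump, and where.

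McMullen \cite{Mc} found the first example, using the wrapping construction of Anderson and Canary \cite{AC}. Ito \cite{It1} showed that $\Q_0,\Q_{\lambda_1},\dots,\Q_{\lambda_s}$ bump when all $i(\lambda_j,\lambda_k)$ vanish, and in \cite{It2} that any two components bump. To state the main theorem of \cite{It2}, let $w=(w_c)$ be integers attached to disjoint, non-parallel simple closed curves $c$. Realize $\mu\in\mln$ by disjoint curves meeting each $c$ minimally. The \emph{fractional twist} $\tw^w\mu$ is defined by the following rules.
\begin{itemize}
\item If $\mu$ crosses $c$, reconnect its strands so that each turns right along $c$ and leaves $c$ after $w_c$ crossings. A negative $w_c$ means turning left.
\item If $\mu$ does not cross $c$, add $|w_c|$ copies of $c$.
\end{itemize}

\begin{thm}[Ito, Theorem 1.3 in \cite{It2}]\label{ito}
Let $\lambda=\sum w_cc$ be non-zero, and let $Y_n\to Y_\infty\in\bd\Q_0$, $|n|\to\infty$, be McMullen's sequence for $\lambda$. Suppose that $\mu\neq0$ shares no curve with $\lambda$, and let $Z_n\to\Gr_\mu(Y_\infty)$ have the same holonomy as $Y_n$. Then one tail of $\{Z_n\}$ lies in $\Q_{\tw^w\mu}$ and the other in $\Q_{\tw^{-w}\mu}$.
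\end{thm}

Here the limit holonomy is a geometrically finite $b$-group, and the sequence comes from filling all the cusps of one manifold with the same slope. The theorem therefore produces bumping but cannot exclude any. In the other direction, Ito \cite{It3} proved that no bumping arises from sequences with one conformal boundary in a compact subset of Teichm\"uller space. We treat all sequences.

Let $AH(S)$ be the space of discrete faithful representations of $G$ in $\psl$. For $\rho\in AH(S)$ put $\Gamma=\rho(G)$ and $M=\HH^3/\Gamma\cong S\times\R$, and choose an equivariant map $\sigma:\HH^2\to\HH^3$. Let $c$ be a \emph{parabolic curve}, represented by a primitive $\gamma_c\in G$, and normalize $\rho(\gamma_c)(z)=z+1$. If $\delta(z)=z+\tau$, then $\delta^j\sigma$ descends to a map of the annulus $\HH^2/\langle\gamma_c\rangle$ into $M$. Put
\[
k(\delta)=\#\{j\ge1:\ \text{the annulus $\delta^j\sigma$ is proper and joins the two ends of }M\}.
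\]
This does not depend on $\sigma$, since two choices are a bounded distance apart.

Call a sequence $\rho_n\to\rho$ \emph{steady} if $\rho_n(G)$ converges geometrically to a group $\wh\Gamma$ and, for each parabolic curve $c$, the centralizer of $\rho(\gamma_c)$ in $\wh\Gamma$ is either $\langle\rho(\gamma_c)\rangle$ or a rank-two group $\langle\rho(\gamma_c),\delta_c\rangle$ with
\[
\delta_c=\lim\rho_n(\gamma_c)^{q_n},\qquad q_n=q_n(c)\to+\infty .
\]
Every convergent sequence has a steady subsequence (\S3.1). The \emph{wrapping vector} $w$ of a steady sequence has $w_c=0$ in the first case, and $w_c=k(\delta_c)\operatorname{sign}\im\tau_c$ in the second, where $\delta_c(z)=z+\tau_c$. Our main theorem is the following.

\begin{thm}\label{main}
To every $Z\in P(S)$ with discrete faithful holonomy one can attach $\mu(Z)\in\mln$ with the following property. Suppose that $Z_n\in Q(S)$ converge to $Z$ and that their holonomies form a steady sequence with wrapping vector $w$. Then the curves with $w_c\ne0$ are disjoint, and
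\[
Z_n\in\Q_{\tw^w\mu(Z)}\qquad\text{for all large }n.
\]
\end{thm}

The holonomy of $Z$ may have degenerate ends and cusps on both sides, $\wh\Gamma$ may be infinitely generated, and the signs of the $w_c$ may differ. In the setting of Theorem \ref{ito} we have $\mu(\Gr_\mu(Y_\infty))=\mu$.

The vectors that occur can be described in terms of $\rho$ alone. For a set $C$ of parabolic curves put
\[
G_C=\langle\, G,\ d_c\ (c\in C)\mid [d_c,\gamma_c]=1\,\rangle .
\]
Let $\Wr(\rho)$ be the set of integer vectors $w$ such that, with $C=\{c:w_c\neq0\}$, the representation $\rho$ extends to a discrete faithful representation $\hat\rho$ of $G_C$ with $k(\hat\rho(d_c))=|w_c|$ for all $c\in C$.

\begin{thm}\label{point}
Let $Z\in P(S)$ have holonomy $\rho\in AH(S)$. Then $Z\in\ov{\Q_\nu}$ if and only if $\nu=\tw^w\mu(Z)$ for some $w\in\Wr(\rho)$.
\end{thm}

If the point is allowed to vary, the criterion becomes purely topological.

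\begin{thm}\label{nerve}
A family $\{\Q_\lambda\}_{\lambda\in\mathcal F}$ bumps if and only if $\mathcal F$ is finite and there is a pants decomposition $\Pi$ of $S$ such that
\[
i(\lambda,c)=i(\lambda',c)\qquad\text{for all }\lambda,\lambda'\in\mathcal F\text{ and all }c\in\Pi .
\]
\end{thm}

Recall that $\Q_\lambda$ \emph{self-bumps} at $Y$ if it meets every sufficiently small neighborhood of $Y$ in a disconnected set.

\begin{cor}\label{cor}
\begin{enumerate}
\item A compact subset of $P(S)$ meets only finitely many $\ov{\Q_\lambda}$. Hence $\ov{Q(S)}=\bigcup_\lambda\ov{\Q_\lambda}$.
\item $\Q_0,\Q_{\lambda_1},\dots,\Q_{\lambda_s}$ bump only if all $i(\lambda_j,\lambda_k)$ vanish. In particular, three components need not bump.
\item For $\lambda\ne0$, the component $\Q_\lambda$ self-bumps at every point of $\ov{\Q_0}\cap\ov{\Q_\lambda}$.
\item For $\lambda\ne0$, the fibers of $\hol$ on $\ov{\Q_\lambda}$ are finite, and their cardinalities are unbounded.
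\end{enumerate}
\end{cor}

Part (1) removes the compactness hypothesis from the finiteness theorem of \cite{It3}, and (2) is the converse of the result of \cite{It1} quoted above. Parts (3) and (4) sharpen the existence of a self-bumping point and the non-injectivity proved in \cite{It2}.

For deformation spaces of Kleinian groups, the bumping of two components was characterized in the incompressible case by Anderson, Canary and McCullough \cite{ACM}, and multiple bumping was studied by Holt \cite{Ho}. Wrapping in general limits of surface groups was analyzed by Ohshika \cite{Oh2} and by Brock, Bromberg, Canary and Lecuire \cite{BBCL}. Our numbers $k(\delta_c)$ play the role of their wrapping numbers, but we do not use their description of geometric limits.

Section 2 collects the results we quote and sets up our main tool. Section 3 proves Theorem \ref{main}, starting with an outline. The other statements are deduced in Section 4.

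\section{Preliminaries}

An equivariant map and the map it induces on quotients are denoted by the same letter.

\subsection{Kleinian surface groups and their limits}

The set $AH(S)$ is closed. For $\rho\in AH(S)$, Bonahon's theorem \cite{Bo} gives an identification $M=S\times\R$ inducing $\rho$, and so $\HH^3=\HH^2\times\R$. We choose the direction of $\R$ so that $S$ is oriented as the boundary of $S\times[0,\infty)$ by the same convention as $\hatC$ is as the boundary of $\HH^3$. Thus a structure in $\Q_0$ is the conformal boundary at the \emph{lower} end. There are finitely many parabolic curves, and each is simple. We put $\eps_c=1$ if the cusp of $c$ lies in the upper end and $\eps_c=-1$ otherwise.

Let $\rho_n\to\rho$ in $AH(S)$. By \cite{JM}, a subsequence of the groups $\Gamma_n=\rho_n(G)$ converges geometrically to a torsion-free Kleinian group $\wh\Gamma\supset\Gamma$, and
\begin{equation}\label{JM}
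\rho_n(g_n)\to\mathrm{id}\quad\Longrightarrow\quad g_n=1\ \text{ for large }n.
\end{equation}
The convergence is \emph{strong} if $\Gamma_n$ converges geometrically to $\Gamma$. The following combines the density theorem \cite{NS,Oh1} with Theorem 1.10 and Corollary 1.11 of \cite{BBES}.

\begin{thm}\label{dense}
Every discrete faithful representation in $\psl$ of a finitely generated, torsion-free, non-abelian, freely indecomposable group is a strong limit of geometrically finite faithful representations without rank-one cusps. In particular, each $\rho\in AH(S)$ is a strong limit of quasifuchsian representations.
\end{thm}

We also use the Dehn filling theorem \cite{BO,Co}. Let $N$ be geometrically finite without rank-one cusps, and fill all its cusps along slopes tending to infinity. Then the filled manifolds eventually carry convex cocompact structures whose holonomies, as representations of $\pi_1(N)$, converge strongly to that of $N$.

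\subsection{Fractional twists}

Let $\Pi$ be a pants decomposition. A multicurve $\mu$ is determined by its Dehn--Thurston coordinates $(m_c,t_c)_{c\in\Pi}$; see \cite{PH}. Here $m_c=i(\mu,c)$. If $m_c>0$, then $t_c\in\Z$ is the twist, and if $m_c=0$, then $t_c\ge0$ is the weight of $c$. For $w$ supported on $\Pi$, the operation $\tw^w$ fixes each $m_c$. It adds $w_c$ to $t_c$ in the first case and $|w_c|$ in the second.

\subsection{The hyperbolic end of a projective structure}

The following is a simple version of Epstein's construction \cite{Ep}. Let $Z$ have developing map $f:\HH^2\to\hatC$ and holonomy $\rho\in AH(S)$. Choose a smooth equivariant map $\beta:\HH^2\to\HH^3$. For $0<r\le1$ let $F(x,r)$ be the point at distance $-\log r$ from $\beta(x)$ on the ray towards $f(x)$, and let $F(x,0)=f(x)$.

As a map to the closed ball, $F$ is smooth, and it is a local diffeomorphism along $r=0$. Use upper half-space coordinates with $f(x)=0$ and $\beta(x)=(0,0,1)$. By compactness of $S$ there is $r_*>0$ such that $F$ embeds $N_x=\ov B(x,r_*)\times[0,r_*]$ with Euclidean bi-Lipschitz constant independent of $x$, and with Euclidean height comparable to $r$. Fix $r_0$ much smaller than $r_*$ and put
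\[
\wt E=\HH^2\times(0,r_0],\qquad E=\wt E/G,\qquad \bd E=S\times\{r_0\},\qquad p(x,r)=x .
\]
Give $E$ the metric for which $F:E\to M$ is a local isometry. It has two properties.
\begin{itemize}
\item[(E1)] The metric is bi-Lipschitz to $(dx^2+dr^2)/r^2$. So it is complete, the derivative of $p$ is $O(r)$, and the non-trivial elements of $G$ have displacement bounded below on $\wt E$.
\item[(E2)] A geodesic segment of $\wt E$ through $(x,r)$ lies in $N_x$. Indeed, a geodesic arc of Euclidean height $O(r_0)$ has Euclidean diameter $O(r_0)$.
\end{itemize}
By completeness, rectifiable paths lift through $F$ until the lift hits $\bd E$. Hence $F$ is a covering, possibly empty, over each component of the complement of $F(\bd E)$. The components of the preimage of a simply connected region missing $F(\bd\wt E)$ are called its \emph{sheets}. We always arrange that $F(\bd E)\subset S\times(-1,1)$.

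If $Z_n\to Z$, we choose $f_n\to f$ and $\beta_n\to\beta$ smoothly on compact sets. Then $F_n\to F$, and all the constants above can be chosen independently of $n$.

\subsection{Pullbacks of surfaces}

For a locally Lipschitz map $\phi$ from a surface $X$ to $M$, put
\[
\phi^*E=\{(y,e)\in X\times E:\phi(y)=F(e)\}.
\]
Away from $\bd E$, the projection to $X$ is a local homeomorphism. It is a covering if $\phi$ misses $F(\bd E)$. Two spaces over $X$ \emph{agree near infinity}, written $\sim$, if there is a homeomorphism over $X$ between complements of compact sets under which divergent sequences correspond.

\begin{lem}\label{homotopy}
A proper locally Lipschitz homotopy from $\phi_0$ to $\phi_1$ induces $\phi_0^*E\sim\phi_1^*E$.
\end{lem}

\begin{proof}
Given $(y,e)$, lift the track of $y$ starting from $e$. If the lift hits $\bd E$, then $y$ lies in a fixed compact set, by properness. Its track then has bounded length, so $e$ also lies in a fixed compact set. The reverse homotopy gives the inverse map. Divergence is preserved because tracks over a compact set have bounded length.
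\end{proof}

Let $\sigma:\HH^2\to\HH^3$ be smooth and equivariant. Then $\cL=\sigma^*E$ is the quotient by $G$ of $\wt\cL=\{(y,e)\in\HH^2\times\wt E:\sigma(y)=F(e)\}$. We give it the hyperbolic metric pulled back from $S$. By (E1), paths of finite length in $\cL$ stay in compact sets. We regard $y$ and $p=p(e)$ as equivariant maps $\wt\cL\to\HH^2$, and $r$ and $D=d(y,p)$ as functions on $\cL$.
\begin{itemize}
\item[(P1)] For small $r_1$, the map $p$ is locally $\frac12$-Lipschitz on $\{r\le r_1\}$. This follows from (E1), since $\sigma$ is Lipschitz.
\item[(P2)] The function $r$ is bounded below on each set $\{D\le a\}$, because $-\log r=d(\beta(p),\sigma(y))$. Thus $D$ is proper.
\end{itemize}

Now suppose that $Z_n\to Z$, that $\rho_n\in AH(S)$, and that $\Gamma_n\to\wh\Gamma$ geometrically. Choose $\rho_n$-equivariant maps $\sigma_n$ converging smoothly to $\sigma$, and let $\cL_n\subset S\times E$ be the pullback defined by $\sigma_n$ and $F_n$. Properties (P1) and (P2) hold uniformly in $n$.

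Put $\wh M=\HH^3/\wh\Gamma$. The fiber product of $\sigma:S\to\wh M$ with the covering $M\to\wh M$ has one component
\[
S_h=\HH^2/\rho^{-1}(h^{-1}\Gamma h)
\]
for each double coset $\Gamma h\Gamma\subset\wh\Gamma$, and $h\sigma$ maps $S_h$ to $M$. Since $S$ is compact,
\begin{equation}\label{proper}
\textstyle\bigsqcup_h S_h\to M\quad\text{is proper.}
\end{equation}
Put $\cL^h=(h\sigma)^*E$, and
\[
\wh\cL=\textstyle\bigsqcup_h\cL^h=\{(y,e)\in S\times E:\sigma(y)=F(e)\text{ in }\wh M\}.
\]

Assume that $\sigma$ is transverse in $\wh M$ to $F|_{\bd E}$. For $(y,e)$ in a compact set, the equation $\rho_n(g)\sigma_n(y)=F_n(e)$ confines $\rho_n(g)$ to a compact subset of $\psl$. There $\Gamma_n$ converges to $\wh\Gamma$ with multiplicity one, by \eqref{JM}. So $\cL_n\to\wh\cL$ smoothly, with multiplicity one, on compact subsets of $S\times E$.

Thus for compact $K\subset\wh\cL$ and large $n$ there are embeddings $\iota_n:K\to\cL_n$ tending to the inclusion. If $\inte K$ contains $\{r\ge r_1\}$, then $\iota_n(K)$ contains the corresponding subset of $\cL_n$. Outside an arbitrarily thin collar of $\bd\wh\cL$, we take $\iota_n$ to be the local isometry given on $\cL^h$ by
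\begin{equation}\label{iota}
(y,e)\mapsto(g_ny,e_n),\qquad\text{where }\rho_n(g_n)\to h\text{ and }e_n\to e .
\end{equation}

\section{Proof of the main theorem}

Ito identifies the component of $Z_n$ by pulling back the limit set of $\Gamma_n$. For a general sequence we have little control of this set, so we pull back a compact surface instead. If $Z_n\in\Q_\nu$, then $\cL_n$ has two ends for each curve of $\nu$ (\S3.2), and the task is to find these ends.

The limit $\wh\cL$ consists of $\cL^1$, whose ends give $\mu(Z)$, and the other $\cL^h$. Near infinity the latter are unions of planes, with $2|w_c|$ exceptions for each curve $c$. Each exception either adds a funnel or shifts by one step a family of lines over $c$ (\S\S3.1, 3.3, 3.4). Finally, the contraction (P1) shows that no topology of $\cL_n$ is lost in the limit, so that its ends can be assembled from these pieces (\S\S3.5, 3.6).

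\subsection{Wrapping in the geometric limit}

Let $\rho_n\to\rho$ in $AH(S)$ and $\Gamma_n\to\wh\Gamma$. Let $\gamma=\gamma_c$ for a parabolic curve $c$. By \eqref{JM}, each element of $\wh\Gamma$ commuting with $\rho(\gamma)$ is a limit of powers of $\rho_n(\gamma)$, and $\rho(\gamma)$ is not a proper power of such an element. Hence the centralizer is either $\langle\rho(\gamma)\rangle$ or a rank-two group $\langle\rho(\gamma),\delta_c\rangle$ with $\delta_c=\lim\rho_n(\gamma)^{q_n}$ and $|q_n|\to\infty$. Passing to a subsequence, and inverting $\delta_c$ if necessary, makes the sequence steady. We assume this in the rest of \S3.1. The next lemma is a standard argument; compare \cite{JM,ACCS}.

\begin{lem}\label{cosets}
The double cosets $\Gamma\delta_c^j\Gamma$, $j\neq0$, are distinct and non-trivial, and $S_{\delta_c^j}=\HH^2/\langle\gamma_c\rangle$. For every other non-trivial double coset, $S_h=\HH^2$.
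\end{lem}

\begin{proof}
Let $h=\lim\rho_n(g_n)\notin\Gamma$, and suppose that $h\rho(a)h^{-1}=\rho(b)$ with $a\ne1$. By \eqref{JM}, $g_nag_n^{-1}=b$ for $n\ge n_0$. So $g_{n_0}^{-1}g_n$ lies in the maximal cyclic group $\langle\gamma\rangle$ containing $a$. The exponents are unbounded, since $h\notin\Gamma$, and therefore $\rho(\gamma)$ is parabolic. Thus $h$ lies in one of the listed cosets. For $g_n=\gamma_c^{jq_n}$ the same argument gives $a\in\langle\gamma_c\rangle$.

If $\delta_c^j=\rho(a)\delta_{c'}^{j'}\rho(b)$, then $\gamma_c^{jq_n}=a\gamma_{c'}^{j'q'_n}b$ for large $n$. Comparing two values of $n$ gives $c=c'$ and $a\in\langle\gamma_c\rangle$. Then $b\in\langle\gamma_c\rangle$ and $j=j'$. Finally $\delta_c^j\notin\Gamma$, because $G$ contains no $\Z^2$.
\end{proof}

Fix a curve $c$ with rank-two centralizer and drop the index $c$. The oriented axis $\tilde c$ of $\gamma$ cuts $\HH^2/\langle\gamma\rangle$ into a left and a right half. Let $L_j$ and $R_j$ be these half-annuli, mapped by $\delta^j\sigma$. For $j\neq0$, each of them leaves through one end of $M$, by \eqref{proper}. Call it \emph{crossing} if this is the end that does not contain the cusp of $c$.

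\begin{lem}\label{order}
The number $k=k(\delta)$ is finite and equals $k(\delta^{-1})$. The crossing half-annuli are
\[
\begin{array}{ll}
R_1,\dots,R_k,\ L_{-1},\dots,L_{-k}&\text{if }\eps\im\tau>0,\\[2pt]
L_1,\dots,L_k,\ R_{-1},\dots,R_{-k}&\text{if }\eps\im\tau<0.
\end{array}
\]
\end{lem}

\begin{proof}
The statement does not depend on $\sigma$. Using a boundary component of a relative compact core \cite{MC}, take $\sigma:S\to M$ to be an embedding that meets a closed cusp neighborhood $H/\langle\rho(\gamma)\rangle$ only in the horocycle $\sigma(c)$. The manifold $V=(\HH^3-\inte H)/\langle\rho(\gamma)\rangle\cong S^1\times\R\times(0,1]$ has one end. So a subset with bounded frontier is bounded or has bounded complement.

The $L_j$ and $R_j$, $j\in\Z$, are properly embedded in $V$, and their boundaries are core circles of $\bd V$. By \eqref{proper}, any two have compact intersection, and they are disjoint if their indices differ by a large amount. Each such half-annulus $A$ separates $V$, since a generator of $H_1(V)$ misses it. Let $A^+$ be the side containing the half of $\bd V$ towards which $\delta$ translates. For $A\neq B$, write $A<B$ if the end of $B$ lies in $A^+$.

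If both $A<B$ and $B<A$ held, then $A^+\cup B^+$ would have bounded frontier. If neither held, then $A^+\cap B^+$ would. Each of these sets contains one end of $\bd V$ and misses the other, so exactly one relation holds. If $A<B$, then $B^+-A^+$ has bounded frontier and misses both ends of $\bd V$, so it is bounded. This gives transitivity. Hence $<$ is a $\delta$-invariant linear order.

For large $N$, the half-annulus $\delta^NB$ is disjoint from $A$ and has its boundary in $A^+$, so $A<\delta^NB$. It follows that the sequences $L_j$ and $R_j$ are increasing, and that each eventually passes every term of the other. The side of $L_0\cup R_0$ away from the cusp is the symmetric difference of $L_0^+$ and $R_0^+$. So the crossing half-annuli are those strictly between $L_0$ and $R_0$. If $R_0<L_0$, there is $k\ge0$ with $R_k<L_0<R_{k+1}$, and we get the first list. If $L_0<R_0$ we get the second. In both cases $k=k(\delta)=k(\delta^{-1})$.

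It remains to decide which case occurs. Along $\tilde c$ the surface is tangent to $\bd H$, and its vertical projection to $\mathbb C$ preserves orientation exactly when $\eps=1$. So $L_0$ lies on the side of $R_0$ with larger imaginary part exactly when $\eps=1$. Thus $R_0<L_0$ if and only if $\eps\im\tau>0$.
\end{proof}

\begin{lem}\label{disjoint}
If $w_c\ne0$, then $i(c,d)=0$ for every parabolic curve $d$.
\end{lem}

\begin{proof}
The annulus $S_\delta\to M$ joins the two ends, so it is properly homotopic to $c\times\R$. Suppose $i(c,d)>0$. In the cover of $M$ associated with $d$, some lift of $c\times\R$ has algebraic intersection number $\pm1$ with the closed lift of $d$. Hence $S_\delta$ meets every loop homotopic to $d$. But $S_\delta$ has compact image in $\wh M$, so it misses the loops deep in the cusp of $d$.
\end{proof}

\subsection{The multicurve $\mu(Z)$}

Let $\cB$ and $\cT$ be the pullbacks of the level surfaces $S\times\{-1\}$ and $S\times\{1\}$. They are coverings of $S$. By Lemma \ref{homotopy}, the vertical homotopy gives $J:\cB\sim\cT$.

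Realize a multicurve $\mu$ by disjoint curves, using parallel copies for weights. We call their lifts $\ell\subset\HH^2$ the \emph{leaves} of $\mu$, and the components $W$ of the complement of the leaves its \emph{regions}.

\begin{prop}\label{model}
Let $Z$ have holonomy in $AH(S)$. There is a unique $\mu=\mu(Z)\in\mln$ with the following properties.
\begin{enumerate}
\item The sheets over $\HH^2\times(-\infty,-1]$ are labelled equivariantly and bijectively by the regions of $\mu$, and the sheets over $\HH^2\times[1,\infty)$ by its leaves. Thus
\[
\cB=(\HH^2\times\{\text{regions}\})/G,\qquad \cT=(\HH^2\times\{\text{leaves}\})/G.
\]
Outside a compact set, $J(y,W)=(y,\ell)$, where $\ell$ is the boundary leaf of $W$ separating $W$ from $y$.
\item If $Z_n\in Q(S)$ converge to $Z$ and the holonomies converge strongly, then $Z_n\in\Q_\mu$ for large $n$. In particular $\mu(Z)=\nu$ for $Z\in\Q_\nu$.
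\end{enumerate}
\end{prop}

For fixed $y$, the rule in (1) is the Julg--Valette map \cite{JV} from the vertices to the edges of the tree dual to $\mu$.

\begin{proof}
We first prove (1), with $\mu=\nu$, when $Z\in\Q_\nu$ and the product structure extends to the Kleinian manifold $S\times[-\infty,\infty]$. Let $\Lambda_Z\subset S\times\{0\}$ be the preimage of the limit set, and let $X=(S\times[0,r_0])-\Lambda_Z$. A small half-space about a point of the domain of discontinuity misses $F(\bd\wt E)$, and by (E2) each of its sheets extends to the sphere at infinity. So the segments $\{y\}\times[-\infty,\infty]$ lift to $X$ until they hit $\bd E$.

This identifies $\cB$ and $\cT$ with the preimages in $S\times\{0\}$ of the lower and upper conformal boundaries. Since $Z$ is a grafting along $\nu$, the second preimage consists of one annulus for each curve of $\nu$, and the first consists of the complementary subsurfaces. This gives the labels. As $f$ is equivariant and preserves orientation, the end of $W$ adjacent to $\ell$ is the one on which $y$ lies beyond $\ell$. The vertical lifts starting in a connected neighborhood of that end fill a connected set. As the neighborhood shrinks, this set leaves every compact subset of $X$, so it approaches a single curve of $\Lambda_Z$. Hence $J$ takes the end to the one on the other side of that curve, whose label is $\ell$.

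Now let $Z$ be arbitrary and let $Z_n\in\Q_{\nu_n}$ be as in (2). Such sequences exist by Theorem \ref{dense}. Strong convergence gives orientation-preserving embeddings of $S\times[-2,2]\subset M$ in $\HH^3/\Gamma_n$ whose equivariant lifts tend to the identity. They extend to product structures on the Kleinian manifolds \cite{Wa}. Use these to define $\cB_n$, $\cT_n$ and $J_n$. By \S2.4, $\cB_n\to\cB$ and $\cT_n\to\cT$. The functions $D$ converge too, since $g_n=1$ in \eqref{iota}.

Choose $r_1$ so that, for the limit and for all large $n$, (P1) holds and the vertical transport is defined on $\{r\le r_1\}$. For all sufficiently large $a$ we have $D<a$ on $\{r\ge r_1\}$ in all these surfaces. On $\{D\ge a\}$, (P1) gives $|\nabla D|\ge\frac12$. As $D$ is proper, $\{D\le a\}$ is a compact core with product complement.

By (P2), these cores converge smoothly. So for large $n$ the maps $\iota_n$ are homotopy equivalences from the cores of $\cB$ and $\cT$ to $\cB_n$ and $\cT_n$. They therefore extend to isomorphisms of coverings $\cB\cong\cB_n$ and $\cT\cong\cT_n$. For large $n$ these intertwine $J$ and $J_n$ on the compact set $\{D=a\}$, and then on $\{D\geq a\}$ by uniqueness of lifts. This proves (1) with $\mu=\nu_n$. The covering $\cT$ consists of one annular cover for each curve of $\mu$, so it determines $\mu$. This gives (2) and uniqueness.
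\end{proof}

By (2), $\mu(Z)$ does not depend on the choices made.

\begin{lem}\label{free}
Let $c$ be a parabolic curve. Then $\langle\gamma_c\rangle$ acts freely on the leaves of $\mu(Z)$ if $\eps_c=1$, and on its regions if $\eps_c=-1$. Consequently $c$ is not a curve of $\mu(Z)$, and $i(c,\mu(Z))=0$ implies $\eps_c=1$.
\end{lem}

\begin{proof}
Otherwise a non-trivial power of $\gamma_c$ preserves a sheet over a small horoball at the fixed point of $\rho(\gamma_c)$. It has arbitrarily small displacement there, contrary to (E1).
\end{proof}

\subsection{Special lines}

From now on $Z_n\in\Q_{\nu_n}$ and $Z$ are as in Theorem \ref{main}, and $\mu=\mu(Z)$. By Lemma \ref{disjoint}, $C=\{c:w_c\ne0\}$ consists of disjoint curves. We take them to be geodesics and put $\mu$ in minimal position with them. For $c\in C$ consider the convex sets
\[
H_c=\{z:d(z,\rho(\gamma_c)z)\le\eta\},\qquad H_{c,n}=\{z:d(z,\rho_n(\gamma_c)z)\le\eta\}.
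\]
By \eqref{JM}, the injectivity radius along $F_n(\bd E)$ is bounded below. So we can fix $\eta>0$ such that $H_{c,n}$ misses $F_n(\bd\wt E)$, and the horoball $H_c$ misses both $\wh\Gamma F(\bd\wt E)$ and $\HH^2\times[-1,1]$. Choose $\sigma$ and $\sigma_n$ as in \S2.4, with $\sigma(\tilde c)\subset\inte H_c$ for every $c\in C$. Then $\sigma_n(\tilde c)\subset H_{c,n}$ for large $n$.

Fix $c\in C$ with $m=i(c,\mu)>0$. Let $\ell_i$, $i\in\Z$, be the leaves crossing $\tilde c$, in order, so that $\gamma\ell_i=\ell_{i+m}$. Let $W_i$ be the region between $\ell_i$ and $\ell_{i+1}$. By Proposition \ref{model}, for $y\in\tilde c$,
\begin{equation}\label{shift}
J(y,W_i)=\begin{cases}(y,\ell_{i+1})&\text{near the positive end of }\tilde c,\\
(y,\ell_i)&\text{near the negative end of }\tilde c.\end{cases}
\end{equation}
Let $O_i$ be the sheet over $H_c$ with label $\ell_i$ if $\eps=1$, and with label $W_i$ if $\eps=-1$. Pick $e_i\in\inte O_i$ with $\gamma e_i=e_{i+m}$. For large $n$, let $O_{i,n}$ be the sheet of $F_n$ over $H_{c,n}$ containing $e_i$. Define geodesic lines
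\begin{align*}
\xi_i^j&=\{(y,e)\in\tilde c\times O_i:\delta^j\sigma(y)=F(e)\}\qquad(j\in\Z),\\
\xi_{i,n}&=\{(y,e)\in\tilde c\times O_{i,n}:\sigma_n(y)=F_n(e)\}.
\end{align*}
Their images in $\cL^{\delta^j}\subset\wh\cL$ and in $\cL_n$, for all such $c$, are the \emph{special lines}. They are components of the preimage of $C$, they are oriented by $\tilde c$, and they miss the boundary.

\begin{lem}\label{lines}
For large $n$ the sheets $O_{i,n}$, $i\in\Z$, are distinct. On any given compact subset of $\wh\cL$ and for large $n$, a point lies on a special line if and only if its image under $\iota_n$ does. The map \eqref{iota} sends $\xi_i^j$ to $\xi_{i,n}$ by $y\mapsto\gamma^{jq_n}y$.
\end{lem}

\begin{proof}
Suppose $e'_n\in O_{i,n}$, with $i$ fixed and $r(e'_n)$ bounded below. The point $e'_n$ is joined to $e_i$ by a geodesic in $O_{i,n}$, so it stays in a compact set, by (E2). Passing to a limit of these geodesics shows that every accumulation point of $e'_n$ lies in $O_i$. Applying this to the points $e_{i'}$ proves the first claim.

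Suppose also that $(y_n,e'_n)\in\xi_{i,n}$. Write $y_n=\gamma^{l_n}y'_n$ with $y'_n$ bounded. Then $\rho_n(\gamma)^{l_n}$ is bounded, and it accumulates only in $\langle\rho(\gamma),\delta\rangle$. So in $S\times E$ the special lines of $\cL_n$ accumulate only on special lines of $\wh\cL$. Conversely, each compact subset of $\inte O_i$ lies in $O_{i,n}$ for large $n$, which gives the last claim. The second claim follows, since $\iota_n$ preserves the preimage of $C$, which is a locally finite union of disjoint geodesics.
\end{proof}

Thus $\cL_n$ has $m$ special lines over $c$, each properly embedded. Let $\wh\cL'$ and $\cL_n'$ be the surfaces obtained by cutting along all special lines.

\subsection{The pullback in the geometric limit}

A \emph{funnel} is the quotient of a half-plane by a translation along its boundary, and its \emph{base} is its boundary. A \emph{sector} is a convex subset of $\HH^2$ bounded by a geodesic segment, its \emph{base}, and two disjoint rays.

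Cut each annulus of $\cT$ along its core geodesic and along the lifts of $C$ that cross the core. We obtain two funnels for each curve of $\mu$ missing $C$, and two sectors for each arc of $\mu-C$. Call their disjoint union $\cT'$.

\begin{prop}\label{pieces}
Over $S$, the surface $\wh\cL'$ agrees near infinity with a disjoint union $\cN$ of the following surfaces:
\begin{enumerate}
\item $\cT'$, coming from $\cL^1$;
\item $2|w_c|$ funnels with base $c$, for each $c\in C$ with $i(c,\mu)=0$;
\item $m$ half-planes for each half-annulus $L_j$ or $R_j$, $j\ne0$, of each $c\in C$ with $m=i(c,\mu)>0$;
\item copies of $\HH^2$.
\end{enumerate}
In (1), the negative end of $\xi^0_i$ is that of $\tilde c\times\{\ell_i\}$. Its positive end is that of $\tilde c\times\{\ell_i\}$ if $\eps_c=1$, and that of $\tilde c\times\{\ell_{i+1}\}$ if $\eps_c=-1$.

In (3), consider the lifted half-plane whose boundary has its negative end on $\xi_i^j$. The positive end is on $\xi^j_{i+\eps_c}$ if the half-annulus is crossing, and on $\xi_i^j$ otherwise.
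\end{prop}

\begin{proof}
We apply Lemma \ref{homotopy} to each $S_h$. Properness of a map to $S\times\R$ depends only on the second coordinate, which we call the height. By \eqref{proper}, all but finitely many $S_h$ miss $S\times[-1,1]$, and these will not be moved.

For $h=1$, first homotope the $S$-coordinate of $\sigma$ to the identity, keeping the height fixed. Then move vertically to height $1$. This gives $\cL^1\sim\cT$. If $\eps_c=1$, the track of $c$ stays at height at least $1$, so labels are preserved. If $\eps_c=-1$, they are preserved until the track reaches height $-1$, and then \eqref{shift} applies. This gives (1).

If $S_h$ is a plane, change the height on a compact set so that it misses $S\times(-1,1)$. The pullback is then a union of planes. Next let $h=\delta_c^j$ with $j\neq0$ and $c\notin C$. By Lemma \ref{order} we can push $S_h$ in the same way into the end containing the cusp of $c$. By Lemma \ref{free} the pullback is again a union of planes.

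Finally let $h=\delta_c^j$ with $j\ne0$ and $c\in C$. For the moment, cut $\cL^h$ along all the lines over $\tilde c$. These are labelled by the sheets over $H_c$. Let $U\subset\HH^2$ be a half-plane bounded by $\tilde c$. If the corresponding half-annulus is not crossing, push it off $S\times(-1,1)$, keeping its boundary fixed. We get one copy of $U$ for each label.

Suppose it is crossing and $\eps_c=1$. It is properly homotopic to $c\times(-\infty,1]$, with its boundary staying at height at least $1$. Hence its pullback agrees near infinity with
\[
(U\times\{\text{regions}\})/\langle\gamma\rangle,
\]
and a boundary point $(y,W)$ corresponds to the point $J(y,W)$ of the original boundary. The rule for $J$ matches the regions missing $\tilde c$ bijectively with the leaves missing $\tilde c$, independently of $y\in\tilde c$. So, near infinity, each non-special line bounds its own copy of $U$.

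If $m>0$, the remaining regions are the $W_i$. By \eqref{shift} they give half-planes with negative end on $\xi^j_i$ and positive end on $\xi^j_{i+1}$. If $m=0$, the only remaining region is the one containing $\tilde c$. It is $\gamma$-invariant and gives a funnel with base $c$.

If $\eps_c=-1$, then $m>0$ by Lemma \ref{free}, and we argue in the same way with leaves and regions interchanged. By \eqref{shift}, the half-plane $U\times\{\ell_i\}$ has negative end on $\xi_i^j$ and positive end on $\xi^j_{i-1}$.

On regluing the non-special lines, their half-planes pair up into planes. By Lemma \ref{order} there are $2|w_c|$ crossing half-annuli, which gives the count in (2).
\end{proof}

\subsection{Cutting $\cL_n$ into sectors and funnels}

Fix $r_1$ as in (P1), small enough that \eqref{iota} holds on $\{r\le r_1\}$. We choose compact sets $K\subset\wh\cL'$ and $K'\subset\cN$ such that $\inte K\supset\{r\ge r_1\}$ and Proposition \ref{pieces} identifies $\wh\cL'-\inte K$ with $\cN-\inte K'$. We take $K'$ to consist of one \emph{piece} in each of finitely many components of $\cN$. These components include all sectors, all funnels, and all half-planes of crossing half-annuli. A piece is a large disk in a plane, a large half-disk in a half-plane, or a large metric neighborhood of a base. Each piece has connected frontier, and by convexity a geodesic of $\cN$ that leaves it never returns.

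For large $n$, form
\[
\cN_n=\bigl(\cL_n'-\iota_n(\inte K)\bigr)\cup K',
\]
gluing along the frontiers. This is a complete hyperbolic surface with locally convex, piecewise geodesic boundary, and it has a local isometry to $S$. We may apply \S2.4 and Lemma \ref{lines} to larger compact sets. So, for each $R$ and all large $n$, the $R$-neighborhood of $K'$ in $\cN_n$ is a copy of its $R$-neighborhood in $\cN$. In particular,
\begin{equation}\label{far}
\text{a geodesic of $\cN_n$ that leaves $K'$ travels at least $R$ before it meets $K'$ again.}
\end{equation}

We next describe $\bd\cN_n$. By Lemma \ref{lines}, $\iota_n(K)$ meets each side of a special line in finitely many intervals. There is at most one interval for each $j$, and there is one for $j=0$. Since $q_n\to+\infty$, they occur in the order of $j$. At the interval with $j=0$, the boundary of $\cN_n$ runs into bases of sectors. At an interval with $j\neq0$, it continues in the same direction along a half-disk, and it changes line as prescribed by Proposition \ref{pieces}. Following the boundary towards $j=0$, we see that each component of $\bd\cN_n$ is either the base of a funnel, or the base of a sector together with two geodesic rays.

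\begin{prop}\label{nothing}
For large $n$, each component of $\cN_n$ contains exactly one base, and is a copy of the sector or funnel of $\cN$ with that base.
\end{prop}

\begin{proof}
Let $\wt\cN_n$ be the $G$-cover induced from $\HH^2\to S$, let $y:\wt\cN_n\to\HH^2$ be its local isometry, and let $\wt K'$ be the preimage of $K'$. Off $\inte\wt K'$, the equivariant map $p$ is defined and locally $\frac12$-Lipschitz. Extend it equivariantly to $\wt K'$ by using its value at a nearest frontier point. We do not need the extension to be continuous. There is a constant $b>0$, independent of $n$, such that
\begin{itemize}
\item[(i)] $d(p(u),p(v))\le d(y(u),y(v))+b$ if $u,v$ lie in one component of $\wt K'$;
\item[(ii)] $d(p(u),y(u))\le b$ if $u$ lies over the piece of a sector.
\end{itemize}
For a simply connected piece, (i) holds because the frontier is connected and has fixed length. For a lifted funnel piece with stabilizer $\langle g\rangle$, the same bound on length shows that $g$ moves the points $p(u)$ a bounded distance. So they lie a bounded distance from the axis of $g$, and (i) follows by equivariance. Statement (ii) holds because sectors come from $\cL^1$, where $g_n=1$ in \eqref{iota}.

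Take $R=10b$ in \eqref{far}. Consider a geodesic of length $L$ from $u\in\wt K'$ to $v\in\wt K'$ that leaves $\wt K'$ exactly $N\ge1$ times. By (i) and the contraction,
\begin{equation}\label{loss}
d(p(u),p(v))\le L+(N+1)b-5bN\le L-3b .
\end{equation}
On the other hand, $d(y(u),y(v))=L$. This has two consequences.

First, by (ii), a geodesic with both endpoints in pieces of sectors cannot leave $K'$.

Second, every closed geodesic lies in $K'$, and so covers the base of a funnel. Indeed, a closed geodesic of length $L$ has holonomy $g\in G$ with translation length $L$, so $d(p(u),p(gu))\ge L$ along its lift. This contradicts the contraction if the geodesic misses $K'$, and it contradicts \eqref{loss} if the geodesic meets $K'$ and leaves it.

The universal cover of a component $X$ of $\cN_n$ develops isometrically onto a closed convex subset of $\HH^2$. So $\pi_1(X)$ embeds in $G$, and based and free homotopy classes have geodesic representatives.

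Suppose $X$ contains the base of a sector. By the first consequence, $X$ is simply connected and contains no other sector base. It then has just one boundary component, so it is that sector.

Suppose $X$ contains no sector base. By the second consequence, $X$ has finitely many primitive closed geodesics, so $\pi_1(X)$ is trivial or cyclic. Its boundary and its closed geodesics are bases of funnels, so $X$ is a funnel or a plane. A plane would give an end of $\cL_n$ whose peripheral curve is trivial in $S$. This is impossible: by Lemma \ref{homotopy} and Proposition \ref{model}, $\cL_n$ agrees near infinity with the union of the annular covers of the curves of $\nu_n$.
\end{proof}

\subsection{Regluing the sectors}

As just noted, the peripheral curves of the ends of $\cL_n$ map to the curves of $\nu_n$, each taken twice. We now compute them from Proposition \ref{nothing}. Near infinity, $\cL_n$ is recovered from $\cN_n$ by gluing the boundary rays of the sectors in pairs along the ends of the special lines.

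Fix $c\in C$ with $i(c,\mu)>0$, put $k=|w_c|$, and work in the $G$-cover. Suppose $\eps\im\tau>0$, so that $w_c=\eps k$. By Lemma \ref{order}, the crossing half-annuli are $R_1,\dots,R_k$ and $L_{-1},\dots,L_{-k}$. We follow boundary rays outwards from the bases of the sectors, using Proposition \ref{pieces}.
\begin{itemize}
\item In the positive direction, a ray starting on the left of $\xi_{i,n}$ stays on that line. A ray starting on the right of $\xi_{i',n}$ changes line $k$ times and ends on $\xi_{i'+\eps k,n}$.
\item In the negative direction, a ray starting on the right of $\xi_{i',n}$ stays on that line. A ray starting on the left of $\xi_{i,n}$ ends on $\xi_{i-\eps k,n}$.
\end{itemize}
In both directions, the two rays are glued exactly when $i'=i-w_c$. If $\eps\im\tau<0$, then left and right exchange roles and $w_c=-\eps k$, so the rule is again $i'=i-w_c$.

At either end of $\tilde c$, the index of a special line differs from that of the corresponding leaf by a constant. Hence each of the two sectors on the left of $\tilde c$ with base along $\ell_i$ is glued to a sector on the right with base along $\ell_{i-w_c}$. The two glued sectors have rays pointing in the same direction along $\tilde c$.

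Sectors are contractible. So the peripheral curve of a cycle of sectors is homotopic in $S$ to the curve formed by their bases and the segments of $C$ that join them. By the rule just found, these are the curves obtained from the arcs of $\mu-C$ by turning right through $w_c$ crossings at each $c$. Each such curve occurs twice, once for each of its sides.

The funnels contribute each curve of $\mu$ missing $C$ twice, and $2|w_c|$ copies of each $c\in C$ missing $\mu$. Therefore $2\nu_n=2\,\tw^w\mu$ for large $n$. This proves Theorem \ref{main}.\qed

\section{Corollaries of the main theorem}

Since $\hol$ is a local homeomorphism, Theorem \ref{point} follows from Theorem \ref{main} and the next proposition.

\begin{prop}\label{realize}
$\Wr(\rho)$ is the set of wrapping vectors of steady sequences in $\QF$ converging to $\rho$.
\end{prop}

\begin{proof}
Let $w$ be such a wrapping vector, with support $C$. Define $\hat\rho$ by $\hat\rho(d_c)=\delta_c$. Its image lies in $\wh\Gamma$, so it is discrete. Faithfulness follows from Baumslag's argument \cite{Ba}. An element $u\in G_C-G$ has the form $g_0d_{c_1}^{j_1}g_1\cdots d_{c_s}^{j_s}g_s$, where $s\geq1$, all $j_i\ne0$, and $g_i\notin\langle\gamma_{c_i}\rangle$ whenever $c_i=c_{i+1}$. Let $u_n\in G$ be obtained by substituting $\gamma_c^{q_n(c)}$ for each $d_c$. For $0<i<s$, the element $g_i$ sends the fixed points of $\gamma_{c_{i+1}}$ off those of $\gamma_{c_i}$. So $u_n$ converges to a constant map on all but at most two points of $\bd\HH^2$. Thus $u_n\neq1$ for large $n$, and $\hat\rho(u)=\lim\rho_n(u_n)\ne\mathrm{id}$ by \eqref{JM}.

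Conversely, let $w\in\Wr(\rho)$, with extension $\hat\rho$. The group $G_C$ is torsion-free and freely indecomposable. Its non-cyclic maximal abelian subgroups are, up to conjugacy, the groups $\langle\gamma_c,d_c\rangle$. Approximate $\hat\rho$ as in Theorem \ref{dense}, and fill the cusps of the approximations along $\gamma_c^qd_c^{-s_c}$, with $q$ large and with arbitrary signs $s_c$. The subgroup $G$ maps isomorphically onto each filled group, which is convex cocompact and hence quasifuchsian.

A diagonal sequence converges to $\rho$ and has geometric limit $\hat\rho(G_C)$. It is steady, with $\delta_c=\hat\rho(d_c)^{s_c}$ for $c\in C$ and with cyclic centralizers for all other curves. Since $k(\delta)=k(\delta^{-1})$, a suitable choice of signs gives the wrapping vector $w$.
\end{proof}

We next produce points with prescribed $\mu(Z)$. Let $\rho$ be a $b$-group whose invariant component $\Omega_0$ lies at the lower end, and let $Y=\Omega_0/\Gamma$. Then $F(E)$ is bounded above in $S\times\R$. As $F$ is a covering over $S\times[1,\infty)$, this forces $\cT=\emptyset$. So $\mu(Y)=0$ and $Y\in\ov{\Q_0}$.

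\begin{lem}\label{graft}
If $Y\in\ov{\Q_0}$ and no curve of $\mu$ is parabolic for $\hol(Y)$, then $\mu(\Gr_\mu(Y))=\mu$.
\end{lem}

\begin{proof}
Theorem \ref{main} gives $0=\tw^w\mu(Y)$ for some $w$, so $\mu(Y)=0$. By Proposition \ref{model} there are $Y_n\in\Q_0$ converging to $Y$ with strongly convergent holonomy. Grafting along $\mu$ is continuous on $\ov{\Q_0}$ at $Y$ \cite[Corollary 1.2]{It3}. So $\Gr_\mu(Y_n)\in\Q_\mu$ converge to $\Gr_\mu(Y)$, and Proposition \ref{model}(2) applies.
\end{proof}

The idea of reaching one $b$-group by several different wrappings is due to Ito \cite[Theorem B]{It1}. Here is the form we need.

\begin{prop}\label{box}
Given a pants decomposition $\Pi$ and an integer $k_0\geq0$, there is a $b$-group $\rho$ as above whose parabolic curves are those of $\Pi$, and such that $\Wr(\rho)$ contains every $w\in\Z^\Pi$ with all $|w_c|\le k_0$.
\end{prop}

\begin{proof}
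Start with a geometrically finite $b$-group whose parabolic curves are those of $\Pi$, with all cusps in the upper end. Its pants subgroups are Fuchsian. When $\gamma_c$ acts as $z+1$, we may suppose that the two pants groups adjacent to $\tilde c$ preserve the lines $\im z=0$ and $\im z=h_c>0$. Bending along $\Pi$ by vertical translations gives representations $\rho_h$, $h\in\R_{>0}^\Pi$.

By Klein--Maskit combination (see \cite{Kr}), there is $a>0$ with the following property. If all $h_c>2a$, then $\rho_h$ is again such a $b$-group, the strip $a<\im z<h_c-a$ lies in $\Omega_0$, and the half-planes $\im z<0$ and $\im z>h_c$ are non-invariant components of the domain of discontinuity. Take $\rho=\rho_h$ with all $h_c=N>2a(2k_0+1)$.

Given $w$, put $k_c=|w_c|$ and $h'_c=N/(2k_c+1)$. In the manifold of $\rho_{h'}$, remove the regions above the totally geodesic thrice-punctured spheres, and double along these spheres. The result is a complete hyperbolic manifold homeomorphic to $(S\times\R)-(\Pi\times\{0\})$. It gives a discrete faithful extension of $\rho_{h'}$ to $G_\Pi$, in which $d_c$ acts as the product of two reflections, $\delta_c(z)=z+2ih'_c$.

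Precompose with the automorphism of $G_\Pi$ that twists by $d_c^{k_c}$ across each $c$. On $G$ this bends by $\delta_c^{k_c}$, which changes $h'_c$ to $(2k_c+1)h'_c=N$. So we obtain a discrete faithful extension of $\rho$ in which $d_c$ is still translation by $2ih'_c$.

To find the ends of the annulus $\delta_c^j\sigma$, $j\ge1$, follow rays to loxodromic fixed points of the two adjacent pants groups. Their images converge to points with imaginary parts $2jh'_c$ and $N+2jh'_c$. The second point lies in the component $\im z>N$. The first lies in $\Omega_0$ if $j\le k_c$, and in $\im z>N$ if $j>k_c$. Hence $k(\delta_c)=k_c$. Restricting to $G_C$, where $C$ is the support of $w$, gives $w\in\Wr(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nerve} and Corollary \ref{cor}(1)]
By Theorem \ref{main}, every sequence in $Q(S)$ that converges in $P(S)$ has a subsequence in a single component. This proves Corollary \ref{cor}(1), and shows that a family that bumps is finite.

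Suppose $Z\in\ov{\Q_\lambda}$ for all $\lambda\in\mathcal F$. Consider the parabolic curves of $\hol(Z)$ that cross no parabolic curve. They are disjoint, so they lie in a pants decomposition $\Pi$. By Theorem \ref{main} and Lemma \ref{disjoint}, each $\lambda\in\mathcal F$ equals $\tw^w\mu(Z)$ for some $w\in\Z^\Pi$. Hence $i(\lambda,c)=i(\mu(Z),c)$ for all $c\in\Pi$.

Conversely, let $\mathcal F$ and $\Pi$ satisfy the condition. Take one member of $\mathcal F$, delete its curves that belong to $\Pi$, and call the result $\mu$. By \S2.2, each $\lambda\in\mathcal F$ equals $\tw^w\mu$ for some $w\in\Z^\Pi$. By Proposition \ref{box}, these finitely many vectors lie in $\Wr(\rho)$ for a single $b$-group $\rho$. Let $Y=\Omega_0/\Gamma$. By Lemma \ref{graft} and Theorem \ref{point}, $\Gr_\mu(Y)$ lies in $\ov{\Q_\lambda}$ for every $\lambda\in\mathcal F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(2)--(4)]
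(2) By Theorem \ref{nerve}, all the $\lambda_j$ miss one pants decomposition. They are therefore supported on it.

(3) Let $Y\in\ov{\Q_0}\cap\ov{\Q_\lambda}$ have holonomy $\rho$. Then $\mu(Y)=0$, so $\lambda=\sum|w_c|c$ with $\pm w\in\Wr(\rho)$. Choose a simple closed curve $d$ crossing $\lambda$. By Lemma \ref{disjoint} it is not parabolic, so $Z=\Gr_d(Y)$ has $\mu(Z)=d$.

Take steady sequences converging to $\rho$ with wrapping vectors $w$ and $-w$. Their lifts near $Y$ both lie eventually in $\Q_\lambda$. Their lifts near $Z$ lie eventually in $\Q_{\tw^wd}$ and $\Q_{\tw^{-w}d}$, which are distinct by \S2.2. Since $\hol$ identifies each small neighborhood $U$ of $Y$ with a neighborhood of $Z$, the set $U\cap\Q_\lambda$ is disconnected.

(4) Let $\rho=\hol(Z)$ with $Z\in\ov{\Q_\lambda}$. The map $w\mapsto\tw^w\mu(Z)$ is finite-to-one, and by (1) it takes finitely many values on $\Wr(\rho)$. So $\Wr(\rho)$ is finite. Each $\tw^w$ is injective, so there are finitely many possible values of $\mu(Z')$ for $Z'\in\ov{\Q_\lambda}$ with holonomy $\rho$. Two such structures with the same value are equal: by Proposition \ref{model}(2), the lifts near them of a quasifuchsian sequence converging strongly to $\rho$ lie in the same component, and hence coincide. So the fiber is finite.

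Finally, choose $\Pi$ containing no curve of $\lambda$, and $c\in\Pi$ with $i(c,\lambda)>0$. Take $Y=\Omega_0/\Gamma$ from Proposition \ref{box}. Let $w$ range over the vectors supported on $c$ with $|w_c|\le k_0$. By Lemma \ref{graft} and Theorem \ref{point}, the structures $\Gr_{\tw^{-w}\lambda}(Y)$ are $2k_0+1$ distinct points of $\ov{\Q_\lambda}$ with the same holonomy.
\end{proof}

\end{document}
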